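\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Chern numbers from a trace defect]{Chern numbers over quantum weighted
Heegaard spheres from a trace defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern numbers of line bundles over quantum weighted Heegaard spheres, found by
Brzezi\'nski and Fairfax, are derived by a short argument. The relevant trace is
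extended from the base to the total space of the circle bundle, where its failure
to be a trace is shown to be proportional to the degree. This one identity gives
both the trace property on the base and all the Chern numbers, for either sign of
the weights and for every strong connection. No idempotent has to be calculated.
In addition, the $C^*$-algebras of these spheres and their $K$-groups are
determined without classifying representations.
\end{abstract}
\maketitle

\section{Introduction}

This note revisits the paper \cite{BF} of Brzezi\'nski and Fairfax. Its purpose is
to give a short proof of the theorem \cite[Theorem~4.2]{BF} that the line bundle of
degree $n$ over a quantum weighted Heegaard sphere has Chern number $-n$.

Fix $0<p,q<1$ and an irrational $\theta\in(0,1)$. The Heegaard quantum 3-sphere
\cite{BHMS} has as its coordinate algebra the unital $*$-algebra
$\cO(S^3_{pq\theta})$ with generators $a,b$ and relations
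\begin{equation}\label{def}
\begin{gathered}
ab=e^{2\pi i\theta}ba,\qquad ab^*=e^{-2\pi i\theta}b^*a,\qquad
(1-aa^*)(1-bb^*)=0,\\
a^*a-paa^*=1-p,\qquad b^*b-qbb^*=1-q.
\end{gathered}
\end{equation}
Let $k>0$ and $l\neq0$ be coprime integers, and give $a$ the weight $k$ and $b$ the
weight $l$. The elements of weight zero form the algebra
$\cB=\cO(S^2_{pq}(k,l^\pm))$ of a {\em quantum weighted Heegaard sphere}, the
superscript being the sign of $l$. It is the base of a principal circle bundle
$\cA=\bigoplus_{n\in\ZZ}\cL[n]$. The Chern number of the line bundle $\cL[n]$ is
$\tau(\Tr E[n])$, where $E[n]$ is an idempotent matrix representing $\cL[n]$ and
$\tau$ is a certain trace on $\cB$.

Numbers of this kind have been computed in several ways. In
\cite{Haj,HMS03,HMS06}, which include the case $k=|l|=1$, the pairing is written as
a rational function of the deformation parameter and then identified with the help
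of the integrality of a Fredholm index. In \cite{Wag} the idempotents over the
generic Podle\'s spheres are replaced by simpler, equivalent ones in a
$C^*$-completion, and in \cite{DHHMW} pairings over pullbacks are reduced to odd
pairings by a Mayer--Vietoris argument. The proof in \cite{BF} rewrites the
recursion for a strong connection, deduces from it a recursion for the polynomials
$\Tr E[n]$, and evaluates $\tau$ on these by a further induction. The closest work
to ours is \cite{Brz}, on generalised Weyl algebras over a polynomial ring. There
the last induction is shortened by the identity for shifting a geometric series
which we also use (see \eqref{shift}), but the recursion for $\Tr E[n]$ and a
separate proof that $\tau$ is a trace are still needed. The recursive method is
also the one used in \cite{LP}.

Here we extend $\tau$ from $\cB$ to $\cA$, and check on generators that
\begin{equation}\label{intro}
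\tau(fg)-\tau(gf)=-n\,\varphi(gf),\qquad f\in\cL[n],\quad g\in\cA,
\end{equation}
where $\varphi$ is the constant term. For $n=0$ this says that $\tau$ is a trace on
$\cB$. In general, $\Tr E[n]=\sum_i\beta_i\alpha_i$ with $\beta_i\in\cL[n]$ and
$\sum_i\alpha_i\beta_i=1$, so \eqref{intro} gives the Chern number at once. That a
regularised trace fails to be a trace by a boundary term is a known principle. It
appears in Melrose's formula for the $b$-trace of a commutator \cite{Mel}, and our
$\tau$ and $\varphi$ are analogues of Connes' functionals $\tau_0$ and $\tau_1$ on
the quantum disc \cite{Con}. What we add is the observation that on the total space
of the bundle this boundary term is the degree, which makes the calculation of
idempotents unnecessary.

Sections~\ref{sec.alg} and~\ref{sec.bundle} set up the algebras and the line
bundles. The main theorem is proved in Sections~\ref{sec.defect}
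and~\ref{sec.chern}, and Section~\ref{sec.fred} confirms that our trace is the Chern
character used in \cite{BF}. Section~\ref{sec.cont}, which the main theorem does
not need, reproves the description of the $C^*$-algebras and their $K$-groups
\cite[Theorem~5.1]{BF}. No result of \cite{BF} is assumed.

\section{The coordinate algebras and their gradings}\label{sec.alg}

In this section we fix notation. Put $A=1-aa^*$ and $B=1-bb^*$. By \eqref{def},
$$
\begin{gathered}
a^*a=1-pA,\qquad b^*b=1-qB,\qquad AB=BA=0,\\
Aa=paA,\qquad Bb=qbB,\qquad Ab=bA,\qquad Ba=aB.
\end{gathered}
$$
Hence $a\,g(A)\,a^*=g(p^{-1}A)(1-A)$ and $a^*g(A)\,a=g(pA)(1-pA)$ for any polynomial
$g$. Iterating, we get
\begin{equation}\label{powers}
a^ma^{*m}=\prod_{i=0}^{m-1}(1-p^{-i}A),\qquad
a^{*m}a^m=\prod_{i=1}^{m}(1-p^{i}A),
\end{equation}
and the same formulae with $b,B,q$ in place of $a,A,p$.

Write $f^{\#\mu}$ for $f^\mu$ if $\mu\geq0$ and for $f^{*|\mu|}$ if $\mu<0$. We use
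the standard linear basis of $\cO(S^3_{pq\theta})$ \cite{BHMS}, which consists of
$a^{\#\mu}b^{\#\nu}$, $A^\lambda a^{\#\mu}b^{\#\nu}$ and
$B^\lambda a^{\#\mu}b^{\#\nu}$, where $\lambda\geq1$ and $\mu,\nu\in\ZZ$. The
relations \eqref{def} are homogeneous for the $\ZZ^2$-grading in which $a$ and $b$
have bidegrees $(1,0)$ and $(0,1)$, and $*$ reverses the bidegree. The component of
bidegree $(\mu,\nu)$ is thus $\cD a^{\#\mu}b^{\#\nu}$, where
$$
\cD=\CC[A,B]/\langle AB\rangle .
$$
An element $h=h(A,B)$ of $\cD$ can be evaluated at any point $(z,0)$ or $(0,w)$.

Put $L=|l|$, $x=a^L$ and $y=b^k$. With
$$
P(z)=\prod_{i=0}^{L-1}(1-p^{-i}z),\qquad Q(w)=\prod_{j=0}^{k-1}(1-q^{-j}w),
$$
the relations above give, for all $h\in\cD$,
\begin{equation}\label{xy}
\begin{aligned}
xx^*&=P(A), &\quad x^*x&=P(p^LA), &\quad x\,h(A,B)&=h(p^{-L}A,B)\,x,\\
yy^*&=Q(B), & y^*y&=Q(q^kB), & y\,h(A,B)&=h(A,q^{-k}B)\,y.
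\end{aligned}
\end{equation}

Let $\cL[n]$ be the space of elements of weight $nkL$, and let
$\cA=\bigoplus_{n\in\ZZ}\cL[n]$. Since $k$ and $l$ are coprime, $kL$ divides
$k\mu+l\nu$ precisely when $L$ divides $\mu$ and $k$ divides $\nu$. So $\cA$ is
generated by $A,B,x,x^*,y,y^*$, and its $\ZZ$-grading is given by
$$
\deg A=\deg B=0,\qquad \deg x=1,\qquad \deg y=\sign(l).
$$
This is the algebra $\cA_{k,|l|}$ of \cite{BF}. Similarly, $k\mu+l\nu=0$ precisely
when $(\mu,\nu)$ is an integer multiple of $(l,-k)$, so
$$
\cB=\cL[0]=\bigoplus_{\mu\in\ZZ}\cD\,C^{\#\mu},\qquad C=a^{\#l}b^{*k}.
$$

\section{Circle bundles and the associated line bundles}\label{sec.bundle}

The grading of $\cA$ amounts to a coaction of $\cO(U(1))=\CC[u,u^{-1}]$. A {\em
strong connection} for it is a linear map $\omega:\cO(U(1))\to\cA\otimes\cA$ such
that $\omega(1)=1\otimes1$ and, for every $n\in\ZZ$,
\begin{equation}\label{strong}
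\omega(u^n)=\sum_{i=1}^N\alpha_i\otimes\beta_i,\quad\mbox{where}\quad
\alpha_i\in\cL[-n],\quad\beta_i\in\cL[n],\quad\sum_i\alpha_i\beta_i=1.
\end{equation}
A comodule algebra with a strong connection is principal \cite{BH}. We recall the
connection of \cite[Theorem~3.1]{BF}, in a form that covers both signs of $l$.

Let $v=y^{\#\sign(l)}\in\cL[1]$. By \eqref{xy}, $1-x^*x$ and $1-xx^*$ are multiples
of $A$, while $v^*v$ and $vv^*$ are polynomials in $B$ with constant term $1$. As
$AB=0$,
$$
x^*x+(1-x^*x)v^*v=1,\qquad xx^*+(1-xx^*)vv^*=1.
$$
Therefore \eqref{strong} is preserved at each step of the recursion
\begin{equation}\label{omega}
\begin{aligned}
\omega(u^{n})&=x^*\omega(u^{n-1})x+(1-x^*x)v^*\omega(u^{n-1})v,\\
\omega(u^{-n})&=x\,\omega(u^{1-n})x^*+(1-xx^*)v\,\omega(u^{1-n})v^*,
\end{aligned}
\qquad n\geq1,
\end{equation}
which starts from $\omega(1)=1\otimes 1$. Thus strong connections exist. This is
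the only use we make of \eqref{omega}.

For any strong connection, \eqref{strong} shows that
$$
E[n]=(\beta_i\alpha_j)_{i,j=1}^N
$$
is an idempotent matrix over $\cB$. The maps $f\mapsto(f\alpha_j)_j$ and
$(c_j)_j\mapsto\sum_jc_j\beta_j$ are mutually inverse isomorphisms between the left
$\cB$-modules $\cL[n]$ and $\cB^NE[n]$.

\section{The Chern--Connes pairing and Fredholm modules}\label{sec.pair}

Throughout this section, $s$ and $t$ are fixed integers with $0\leq s<L$ and
$0\leq t<k$. Note that $P(p^s)=Q(q^t)=0$.

\subsection{The trace defect}\label{sec.defect}
Define linear functionals $\varphi$ and $\tau=\tau_{s,t}$ on $\cA$ as follows. Both
vanish in all bidegrees other than $(0,0)$. For $h\in\cD$, set $\varphi(h)=h(0,0)$
and
\begin{equation}\label{tau}
\tau(h)=\sum_{m=0}^\infty\bigl(h(p^{s+mL},0)-h(0,0)\bigr)
+\sign(l)\sum_{m=0}^\infty\bigl(h(0,q^{t+mk})-h(0,0)\bigr).
\end{equation}
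Explicitly, for $\lambda\geq1$,
\begin{equation}\label{values}
\tau(1)=0,\qquad \tau(A^\lambda)=\frac{p^{\lambda s}}{1-p^{\lambda L}},\qquad
\tau(B^\lambda)=\sign(l)\,\frac{q^{\lambda t}}{1-q^{\lambda k}}.
\end{equation}
For $l>0$, the restriction of $\tau$ to $\cB$ is therefore the functional
$\tau^+_{s,t}$ of \cite{BF}. Replacing $A$ by $p^LA$, or $B$ by $q^kB$, removes the
first term from one of the two series in \eqref{tau} and leaves the other series
unchanged:
\begin{equation}\label{shift}
\begin{aligned}
\tau\bigl(h(A,B)\bigr)-\tau\bigl(h(p^LA,B)\bigr)&=h(p^s,0)-h(0,0),\\
\tau\bigl(h(A,B)\bigr)-\tau\bigl(h(A,q^kB)\bigr)&=
\sign(l)\bigl(h(0,q^t)-h(0,0)\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.defect}
For all $n\in\ZZ$, $f\in\cL[n]$ and $g\in\cA$,
\begin{equation}\label{defect}
\varphi(fg)=\varphi(gf),\qquad \tau(fg)-\tau(gf)=-n\,\varphi(gf).
\end{equation}
\end{lemma}

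\begin{proof}
Suppose that \eqref{defect} holds, with arbitrary $g$, for $f\in\cL[n]$ and for
$f'\in\cL[n']$. Then it holds for $ff'$, because
$\varphi(ff'g)=\varphi(f'gf)=\varphi(gff')$ and
$$
\tau(ff'g)=\tau(f'gf)-n\,\varphi(gff')=\tau(gff')-(n+n')\,\varphi(gff').
$$
So we may take $f$ to be one of $A,B,x,x^*,y,y^*$. We may also take $g$ of the
opposite bidegree, since otherwise every term vanishes.

If $f$ is $A$ or $B$, then $g\in\cD$ commutes with $f$ and $n=0$, so \eqref{defect}
holds.

If $f$ is $x$ or $x^*$, then $(f,g)$ is $(x,dx^*)$ or $(x^*,xd)$ for some
$d\in\cD$. Put $h=xdx^*$. By \eqref{xy},
$$
h=d(p^{-L}A,B)\,P(A),\qquad dx^*x=x^*xd=h(p^LA,B).
$$
These two elements have the same constant term. Moreover $h(p^s,0)=0$, since
$P(p^s)=0$. By \eqref{shift},
$$
\tau(xdx^*)-\tau(x^*xd)=-\varphi(h),
$$
which is \eqref{defect} for both pairs.

For $y$ and $y^*$, put $h=ydy^*=d(A,q^{-k}B)\,Q(B)$. Now
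$dy^*y=y^*yd=h(A,q^kB)$ and $h(0,q^t)=0$, so \eqref{shift} gives
$\tau(ydy^*)-\tau(y^*yd)=-\sign(l)\,\varphi(h)$. This is \eqref{defect} again, as
$\deg y=\sign(l)$.
\end{proof}

\subsection{The Chern numbers}\label{sec.chern}
The main theorem is now immediate. For $l>0$ and the connection \eqref{omega}, it
contains \cite[Theorem~4.2]{BF}.

\begin{theorem}\label{thm.main}
Let $k>0$ and $l\neq0$ be coprime, and let $0\leq s<|l|$, $0\leq t<k$. Then
$\tau_{s,t}$ is a trace on $\cO(S^2_{pq}(k,l^\pm))$, and for every strong connection
and every $n\in\ZZ$,
$$
\tau_{s,t}(\Tr E[n])=-n.
$$
Consequently, the left modules $\cL[n]$ are pairwise non-isomorphic, and $\cL[n]$ is
not free if $n\neq0$.
\end{theorem}

\begin{proof}
The trace property is the case $n=0$ of Lemma~\ref{lem.defect}. By the same lemma
and \eqref{strong},
$$
\tau(\Tr E[n])=\sum_i\tau(\beta_i\alpha_i)
=\sum_i\bigl(\tau(\alpha_i\beta_i)-n\,\varphi(\alpha_i\beta_i)\bigr)
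=\tau(1)-n\,\varphi(1)=-n.
$$
Two idempotent matrices that represent isomorphic modules can be written as $RS$ and
$SR$, with $R,S$ rectangular matrices over $\cB$, so $\tau\circ\Tr$ takes the same
value on both. A finitely generated free module is represented by an identity
matrix, on which this value is $0$.
\end{proof}

\subsection{Fredholm modules}\label{sec.fred}
The preceding argument uses no operators. For completeness we check that
$\tau|_\cB$ is the Chern character of the Fredholm module chosen in \cite{BF}, which
is modelled on that of \cite{HMS06}. Recall that two bounded $*$-representations
$\pi_+,\pi_-$ on one Hilbert space form a {\em 1-summable even Fredholm module} if
$\pi_+(f)-\pi_-(f)$ is of trace class for all $f$. Its {\em Chern character} is
$f\mapsto\Tr(\pi_+(f)-\pi_-(f))$.

Let $e_m$, $m\in\NN=\{0,1,\ldots\}$, be the standard basis of $\ell^2(\NN)$, and let
$Ue_m=e_{m+1}$. The Toeplitz algebra $\cT=C^*(U)$ contains the compact operators
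$\cK$, and these form the kernel of the surjective {\em symbol map}
$\sigma:\cT\to C(S^1)$, $U\mapsto u$.

Each of the two pairs of formulae
$$
\begin{aligned}
ae_m&=(1-p^{m+1})^{1/2}e_{m+1}, &\qquad be_m&=e^{-2\pi i\theta m}e_m;\\
be_m&=(1-q^{m+1})^{1/2}e_{m+1}, & ae_m&=e^{2\pi i\theta m}e_m
\end{aligned}
$$
defines bounded operators satisfying \eqref{def}. The closed span of the vectors
$e_{s+mL}$ in the first case, and of the vectors $e_{t+mk}$ in the second, is
invariant under $\cB$. Put $G=C^{\#\sign(l)}$, which is $xv^*$ up to a phase. After
renumbering these vectors and multiplying them by suitable phases, we obtain
$*$-representations $\pi^1_s$ and $\pi^2_t$ of $\cB$ on $\ell^2(\NN)$ with
$\pi^1_s(B)=\pi^2_t(A)=0$ and
\begin{equation}\label{reps}
\begin{aligned}
\pi^1_s(A)e_m&=p^{s+mL}e_m, &\quad
\pi^1_s(G)e_m&=P(p^{s+(m+1)L})^{1/2}e_{m+1},\\
\pi^2_t(B)e_m&=q^{t+mk}e_m, &
\pi^2_t(C^*)e_m&=Q(q^{t+(m+1)k})^{1/2}e_{m+1}.
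\end{aligned}
\end{equation}
The weights of both shifts are positive and tend to $1$ geometrically. Hence
\begin{equation}\label{traceclass}
\pi^1_s(A),\quad \pi^2_t(B),\quad \pi^1_s(G)-U,\quad \pi^2_t(C^*)-U
\quad\mbox{are of trace class.}
\end{equation}

For $l<0$, take $(\pi_+,\pi_-)=(\pi^1_s,\pi^2_t)$. For $l>0$, let
$\pi_+=\pi^1_s\oplus\pi^2_t$ act on $\ell^2(\ZZ)$, with $e_m$ placed at $m$ in the
first summand and at $-m-1$ in the second. In this case let
$\pi_-=\sigma\circ\pi^1_s$, where $u\in C(S^1)$ acts on $\ell^2(\ZZ)$ as the
bilateral shift.

\begin{proposition}
The pair $(\pi_+,\pi_-)$ is a 1-summable even Fredholm module over $\cB$ with Chern
character $\tau_{s,t}|_\cB$.
\end{proposition}

\begin{proof}
The bilateral shift differs from $U\oplus U^*$ by an operator of rank one. So, by
\eqref{traceclass}, $\pi_+$ and $\pi_-$ agree modulo the trace class ideal on
$A,B,C$, and hence on $\cB$. If $f\in\cD C^{\#\mu}$ with $\mu\neq0$, the diagonal
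entries of $\pi_+(f)-\pi_-(f)$ are zero. If $f\in\cD$, they add up to \eqref{tau}.
\end{proof}

\begin{remark}
The factor $\sign(l)$ in \eqref{values} is missing from the formula for
$\tau^-_{s,t}$ printed in \cite[Proposition~4.1]{BF}. This does not affect
\cite[Theorem~4.2]{BF}, which concerns $l>0$.
\end{remark}

\section{The algebras of continuous functions}\label{sec.cont}

In this section we identify the enveloping $C^*$-algebra $C(S^2_{pq}(k,l^\pm))$ of
$\cB$, that is, its completion in the supremum of the norms of all bounded
(equivalently, all bounded irreducible) $*$-representations. The proof in \cite{BF},
which follows \cite{She}, rests on a list of all irreducible representations. We use
instead a growth estimate and the standard device of averaging over a circle action
(see, for example, \cite{Exe}).

Put $r=k+L$. Let $\iota$ be the automorphism $u\mapsto u^{-\sign(l)}$ of $C(S^1)$,
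and let $\cT^{k,l}$ consist of all $(T_1,\ldots,T_r)\in\cT^{\oplus r}$ such that
$$
\sigma(T_1)=\dots=\sigma(T_L)=\iota\sigma(T_{L+1})=\dots=\iota\sigma(T_r).
$$
Taking the symbol of the first entry gives an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\cK^{\oplus r}\longrightarrow\cT^{k,l}\longrightarrow C(S^1)
\longrightarrow0.
\end{equation}
The generator $u$ lifts to the partial isometry $V$ whose first $L$ entries are $U$
and whose last $k$ entries are $U^{\#(-\sign(l))}$. In particular, $\cT^{k,l}$ is
generated by $\cK^{\oplus r}$ and $V$.

\begin{theorem}
The representation
$\pi=\bigoplus_{s=0}^{L-1}\pi^1_s\oplus\bigoplus_{t=0}^{k-1}\pi^2_t$ extends to an
isomorphism $C(S^2_{pq}(k,l^\pm))\cong\cT^{k,l}$. Moreover,
$$
K_0\bigl(C(S^2_{pq}(k,l^\pm))\bigr)\cong\ZZ^{k+|l|},\qquad
K_1\bigl(C(S^2_{pq}(k,l^\pm))\bigr)=0.
$$
\end{theorem}

\begin{proof}
\underline{Spectra}: By \eqref{powers} and $AB=0$,
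$$
AG^nG^{*n}=Ax^nx^{*n}=A\prod_{i=0}^{nL-1}(1-p^{-i}A).
$$
So in any bounded $*$-representation, every $z$ in the spectrum of $A$ satisfies
$$
|z|\prod_{i=0}^{nL-1}|1-p^{-i}z|\leq\|A\|\,\|G\|^{2n}\qquad\mbox{for all }n.
$$
If $z\notin\{0,1,p,p^2,\ldots\}$, the factors on the left are non-zero and tend to
infinity with $i$, so their product outgrows every exponential. Hence $z$ belongs to
this set. Likewise, $BC^{*n}C^n=By^ny^{*n}$ confines the spectrum of $B$ to
$\{0,1,q,q^2,\ldots\}$. Since $CC^*\in\cD$, the norms of $A,B,C$ are bounded
independently of the representation, and the enveloping $C^*$-algebra exists.

\underline{Injectivity}: Let $\overline{\cD}$ be the closure of $\cD$ in this
algebra. A character of $\overline{\cD}$ sends $(A,B)$ to $(p^m,0)$, $(0,q^m)$ or
$(0,0)$. By \eqref{reps}, the points of the first two kinds are joint eigenvalues of
$\pi(A)$ and $\pi(B)$, and $(0,0)$ is their limit. So $\pi$ is isometric on
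$\overline{\cD}$.

The circle acts on $\cB$, and hence on its completion, by fixing $\cD$ and sending
$C$ to $\zeta C$. Averaging over this action gives a faithful positive map $\Phi$
onto $\overline{\cD}$. In each summand of $\pi$ the action is implemented by the
unitaries $e_m\mapsto\zeta^{\pm m}e_m$, so $\ker\pi$ is invariant. If $\pi(f)=0$,
then $\pi(\Phi(f^*f))=0$. Hence $\Phi(f^*f)=0$, and $f=0$.

\underline{Image}: The compact diagonal operator $\pi(A-B)$ has the non-zero
eigenvalues $p^m$ and $-q^m$, each with multiplicity one. So the image contains the
projection onto every basis vector. Multiplying these projections by powers of
$\pi(G)$ and $\pi(G^*)$ gives non-zero multiples of all the matrix units in each
summand. Thus the image contains $\cK^{\oplus r}$. By \eqref{traceclass}, modulo
$\cK^{\oplus r}$ the operators $\pi(A)$ and $\pi(B)$ vanish and $\pi(G)$ equals $V$.
The image is therefore $\cT^{k,l}$.

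\underline{$K$-groups}: We have $K_0(\cK)=\ZZ$, $K_1(\cK)=0$ and
$K_0(C(S^1))=K_1(C(S^1))=\ZZ$. The six-term sequence of \eqref{ext} thus reads
$$
0\longrightarrow K_1(\cT^{k,l})\longrightarrow\ZZ
\stackrel{\partial}{\longrightarrow}\ZZ^r\longrightarrow K_0(\cT^{k,l})
\longrightarrow\ZZ\longrightarrow0.
$$
Every entry of $\partial[u]=[1-V^*V]-[1-VV^*]$ is $\pm1$. So $\partial$ is injective
with cokernel $\ZZ^{r-1}$, which gives $K_1(\cT^{k,l})=0$ and
$K_0(\cT^{k,l})\cong\ZZ^r$.
\end{proof}

\end{document}
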